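\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Pq}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp non-intersection asymptotics and local cut points up to intensity one half for three-dimensional Brownian loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

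\begin{document}
\maketitle

\begin{abstract}
We prove that the generalized non-intersection probabilities of the three-dimensional Brownian loop soup are asymptotic to a constant times a power of the radius, with a power-law error. This holds for every number of paths, every moment $\lambda>0$ and every intensity below the critical one, and it sharpens the up-to-constants estimate of Gao, Li and Li. The generalized intersection exponent $\xi_\alpha(k,\lambda)$ is shown to be analytic in $\lambda$, and strictly increasing and left-continuous in the intensity $\alpha$. We also prove that $\xi_\alpha(1,1)\le 3/2$ for $\alpha\le 1/2$. Hence local cut points, previously known to exist at sufficiently small intensities, form a set of dimension at least $1/2$ for every $\alpha\in(0,1/2]$.
\end{abstract}

\section{Introduction}

The Brownian loop soup (BLS) of Lawler and Werner \cite{LW} is a scale-invariant Poisson process of Brownian loops. In $\Rb^3$ its loops form clusters, which have a percolation transition at an intensity $\alpha_c\in(0,\infty)$ \cite{JL}. Gao, Li and Li \cite{GLL} studied the probability that a Brownian motion avoids $k$ other Brownian motions and all the clusters they touch. Extending Lawler's theory \cite{LawBM}, they determined this probability up to constants. They expressed the dimension of the local cut points of the BLS through its exponent, and showed that this dimension exceeds $1$ when the intensity is small enough.

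More is known when there are no loops. Lawler and Vermesi \cite{LV} proved exponentially fast convergence for two non-intersecting paths. Gao, Li, Li, Liu and Liu \cite{BHP} proved that the three-dimensional intersection exponents are analytic, following the planar strategy of \cite{LSW}. Their proof rests on a boundary Harnack principle for the complement of finitely many Brownian traces. Our obstacle contains infinitely many clusters, whose closures have dimension larger than $2$ \cite{Gao}, and a loop at one scale can attach clusters at much smaller scales.

We obtain sharp asymptotics in this setting by an argument that uses neither a boundary Harnack principle nor the separation lemma of \cite{GLL}. By a separate argument, we show that local cut points persist up to and including the intensity $1/2$ associated with the Gaussian free field.

\subsection{Sharp asymptotics for generalized non-intersection probabilities}

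Let $\Lc=\Lc^\alpha$ be the BLS of intensity $\alpha$, normalized as in Section~\ref{sec:soup}. Two loops are equivalent if a finite chain of intersecting loops joins them, and a \emph{cluster} is the union of the loops in an equivalence class. For a set $P$ and a collection of loops $L$, let $\Lambda(P,L)$ be the union of $P$ and the clusters of $L$ that meet $P$. Let $D_r$ be the closed ball of radius $e^r$ about $0$, and $S_r=\partial D_r$. Write $\Lc_r$ for the loops contained in $D_r$, and $\Lc_{s,r}=\Lc_r\setminus\Lc_s$. We work with intensities in
\begin{equation}\label{eq:I}
I=\Bigl\{\alpha\ge0:\ \lim_{r\to\infty}\Pb(\text{some cluster of $\Lc^\alpha$ meets $S_0$ and $S_r$})=0\Bigr\}.
\end{equation}
This is the form in which subcriticality is used in \cite[Lemma~2.2]{GLL}. Gao \cite{Gao} proved that $[0,\alpha_c)\subseteq I\subseteq[0,\alpha_c]$, and Cai and Ding \cite{CDgap} proved that $1/2\in I$.

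Let $B,B^1,\dots,B^k$ be independent Brownian motions, independent of $\Lc$, with independent uniform starting points on $S_0$. Let $T_r,T_r^i$ be their hitting times of $S_r$, and put
\[
\Gamma_{s,r}=\bigcup_{i=1}^kB^i[T^i_s,T^i_r],\qquad \Lambda_{s,r}=\Lambda(\Gamma_{s,r},\Lc_{s,r}).
\]
We write $\Pq$ for probability with respect to $B$ alone, everything else being frozen. The generalized non-intersection probability and the generalized intersection exponent of \cite{GLL} are given by
\[
Z_r=\Pq\bigl(B[0,T_r]\cap\Lambda_{0,r}=\emptyset\bigr),\qquad p(\alpha,k,r,\lambda)=\Eb[Z_r^\lambda],\qquad
\xi_\alpha(k,\lambda)=-\lim_{r\to\infty}\frac{\log p(\alpha,k,r,\lambda)}r.
\]
Theorem~1.1 of \cite{GLL} says that $e^{r\xi_\alpha(k,\lambda)}p(\alpha,k,r,\lambda)$ stays between two positive constants. Our first result is that it converges exponentially fast, with the same uniformity in the parameters.

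\begin{theorem}\label{thm:sharp}
Fix $\alpha_*\in I$, $k\ge1$ and $0<\lambda_0<\lambda_1$. There are $c,C>0$, depending only on these parameters, with the following property. For each $\alpha\in[0,\alpha_*]$ and $\lambda\in[\lambda_0,\lambda_1]$ there is $A_\alpha(k,\lambda)\in[c,C]$ such that
\[
\bigl|e^{r\xi_\alpha(k,\lambda)}p(\alpha,k,r,\lambda)-A_\alpha(k,\lambda)\bigr|\le Ce^{-cr}\qquad\text{for all }r\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm:regular}
\textup{(i)} For $\alpha\in I$ and $k\ge1$, both $\xi_\alpha(k,\lambda)$ and $A_\alpha(k,\lambda)$ are real analytic in $\lambda\in(0,\infty)$.

\textup{(ii)} The map $\alpha\mapsto\xi_\alpha(k,\lambda)$ is left-continuous on $I\setminus\{0\}$. In the setting of Theorem~\ref{thm:sharp},
\[
\xi_{\alpha'}(k,\lambda)-\xi_\alpha(k,\lambda)\ge c(\alpha'-\alpha)\qquad\text{for }0\le\alpha<\alpha'\le\alpha_*.
\]
\end{theorem}

The analyticity of $\xi_0(k,\cdot)$ is the main theorem of \cite{BHP}. The counterpart of (ii) for the one-arm exponent was proved in \cite{Gao}.

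\subsection{Local cut points up to intensity one half}

Let $x$ be a point on a loop of $\Lc$. In a ball centered at $x$, take the component of the loop that contains $x$, and attach the clusters it meets among the loops contained in the ball. Then $x$ is a \emph{local cut point} if, for some such ball, removing $x$ disconnects this set. Let $G_{\rm loc}$ be the set of local cut points. By \cite[Theorem~1.4]{GLL}, for $\alpha\in I\setminus\{0\}$,
\begin{equation}\label{eq:dim}
\dim_{\mathcal H}(G_{\rm loc})=\max\{2-\xi_\alpha(1,1),0\}\qquad\text{a.s.}
\end{equation}
Positivity of this dimension was obtained there from continuity at $\alpha=0$, which gives no explicit range of intensities.

\begin{theorem}\label{thm:cut}
We have $\xi_{1/2}(1,1)\le3/2$. Consequently there is $c>0$ such that, for every $\alpha\in(0,1/2]$,
\[
\dim_{\mathcal H}(G_{\rm loc})\ge\tfrac12+c\bigl(\tfrac12-\alpha\bigr)\qquad\text{a.s.}
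\]
\end{theorem}

\paragraph{Relation to the metric graph.}
Cai and Ding \cite{CDcut} showed that the cut edges of critical clusters on the metric graph of $\Zb^3$ have dimension $1/2$. The introduction of \cite{GLL} identifies $3/2$ as the corresponding non-intersection exponent, but draws no continuum estimate from it. Our proof turns this comparison into an inequality. From the metric graph it needs only the two-point formula and the one-arm lower bound.

\begin{remark}
We do not prove that local cut points exist at any intensity larger than $1/2$, nor that $\xi_\alpha$ is right-continuous at positive intensities. We do not claim that the bound $3/2$ is attained.
\end{remark}

The paper is organized as follows.
\begin{itemize}
\item \textbf{Section 2} introduces initial configurations, a decoupling lemma and a H\"older norm.
\item \textbf{Section 3} proves Theorem~\ref{thm:sharp}. Smooth curves are polar in $\Rb^3$. So if the $k$ paths follow smooth curves across a long annulus, and the clusters there are tiny, then $B$ crosses the annulus almost freely and forgets its past. Such annuli occur by a counting argument modeled on Kesten's pattern theorem \cite{Kes}. At the first one we exchange the futures of two copies of the system, in the manner of \cite{KM}. This gives a spectral gap for a transfer operator. The use of such an operator comes from \cite{LSW}, and our function space is in the spirit of \cite{LeP}.
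\item \textbf{Section 4} proves Theorem~\ref{thm:regular}.
\item \textbf{Section 5} proves Theorem~\ref{thm:cut} by bounding the equilibrium measure of a critical metric-graph cluster by a non-intersection probability. Summing escape probabilities in this way is the idea behind Lawler's identity $\xi_0(1,2)=1$ \cite{Law89}.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}
In Sections 2--4 the parameters are as in Theorem~\ref{thm:sharp}. We abbreviate $p(r)=p(\alpha,k,r,\lambda)$ and $\xi=\xi_\alpha(k,\lambda)$. Constants $c,C$ depend only on $\alpha_*,k,\lambda_0,\lambda_1$. The same is true of $\eps_t$, which denotes a bounded function tending to $0$ as $t\to\infty$. All of these may change from line to line. Set $\beta=\min\{\lambda_0,1\}/4$. Then
\begin{equation}\label{eq:elem}
|u^\lambda-v^\lambda|\le CM^{\lambda-\beta}|u-v|^\beta\qquad(0\le u,v\le M).
\end{equation}
For a signed measure $\rho$, let $\|\rho\|$ be its total variation and $\rho(1)$ its total mass.

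Let $\sigma_t$ be the uniform probability on $S_t$. A superscript on $\Pq$ gives the starting point or law of $B$. Let $t\ge s+1$. From any point of $D_s$, the hitting distribution of $S_t$ has density $1+O(e^{s-t})$ with respect to $\sigma_t$, and this density is at most a universal constant $C_0$. From $S_t$, the probability of ever hitting $D_s$ is $e^{s-t}$.

\subsection{The Brownian loop soup}\label{sec:soup}
The BLS is the Poisson process of intensity $\alpha\mu$, where
\[
\mu=\int_{\Rb^3}dx\int_0^\infty\frac{dt}{t\,(2\pi t)^{3/2}}\,\Pb_{x,x,t}
\]
and $\Pb_{x,x,t}$ is the Brownian bridge law. Decreasing functions of a Poisson process are positively correlated (the FKG inequality, \cite[Lemma~2.1]{Jan}). We also use the standard bound (see \cite{JL})
\begin{equation}\label{eq:mass}
\mu(\text{loops meeting $D_s$ and $S_t$})\le Ce^{s-t}\qquad(t\ge s+1).
\end{equation}
The next lemma is as in \cite[Lemma~2.3]{GLL}. It is the only place where we use $\alpha_*\in I$.

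\begin{lemma}\label{lem:small}
For a compact set $F$ and $\delta>0$, the probability that all clusters meeting $F$ have diameter at most $\delta$ is bounded away from $0$, uniformly in $\alpha\le\alpha_*$.
\end{lemma}
\begin{proof}
By \eqref{eq:I} and scaling, $F$ is covered by finitely many balls, each of which is joined to the concentric sphere of radius $\delta/2$ with probability at most $1/2$. Apply the FKG inequality.
\end{proof}

\subsection{Initial configurations and decoupling}
An \emph{obstacle} is a triple $(\mathbf z,P,L)$. Here $P\subseteq D_0$ is compact, $\mathbf z\in(P\cap S_0)^k$, and $L$ is a collection of loops in $D_0$, with finitely many above each positive diameter. A pair $(w,Q)$ is \emph{admissible} if $Q$ is a compact subset of $D_0\setminus\Lambda(P,L)$ and $w\in Q\cap S_0$. It represents the position and the past of $B$. A \emph{state} $x=(\mathbf z,P,L,\nu)$ is an obstacle together with a probability measure $\nu$ on admissible pairs.

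Under $\Pb^x$, start $B^i$ at $z_i$ and put $\Lambda_t=\Lambda(P\cup\Gamma_{0,t},L\cup\Lc_{0,t})$. Define a random sub-Markov kernel by
\[
K_t\bigl((w,Q),\cdot\bigr)=\Pq^w\Bigl(\bigl(B(T_t),Q\cup B[0,T_t]\bigr)\in\cdot\ ;\ (Q\cup B[0,T_t])\cap\Lambda_t=\emptyset\Bigr),
\]
and let $W_t=\nu K_t(1)$. Let $x_t$ be the state obtained by dilating
\[
\bigl((B^i(T^i_t))_i,\ P\cup\Gamma_{0,t},\ L\cup\Lc_{0,t},\ \nu K_t/W_t\bigr)
\]
by $e^{-t}$. Terms with weight zero are always understood to vanish. By the strong Markov property and scaling, the operators
\[
\Tc_tf(x)=e^{\xi t}\,\Eb^x\bigl[W_t^\lambda f(x_t)\bigr]
\]
form a semigroup on bounded Borel functions of the state.

The random \emph{standard state} $x_*$ has $\mathbf z$ uniform, $P=\{z_1,\dots,z_k\}$, $L=\emptyset$, and $\nu$ the law of $(w,\{w\})$ for $w\sim\sigma_0$. From it $W_t=Z_t$, so
\begin{equation}\label{eq:pT}
e^{\xi t}p(t)=\Eb[\Tc_t1(x_*)].
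\end{equation}
Put $Z_{s,t}=\Pq^{\sigma_s}(B[0,T_t]\cap\Lambda_{s,t}=\emptyset)$. For any initial state,
\begin{equation}\label{eq:dom}
W_t\le C_0Z_{1,t}\qquad(t\ge1),
\end{equation}
and the law of the paths after the times $T^i_1$ is at most $C_0^k$ times their law from the standard state.

Let $\Fc_s$ be generated by the initial state, the paths up to the times $T^i_s$, and $\Lc_s$. For fixed $t$ and $0\le s\le t-2$, split each $B^i[0,T^i_t]$ at its last visit to $D_s$. Let $\Gc_s\supseteq\Fc_s$ be generated by the initial state, the initial pieces, and all loops meeting $D_s$. Let $\widehat\Lambda_{s,t}$ be the union of the final pieces and the clusters they meet among the loops of $\Lc_t$ that avoid $D_s$. Set
\[
M_{s,t}=C_0\,\Pq^{\sigma_{s+2}}\bigl(B[0,T_t]\cap\widehat\Lambda_{s,t}=\emptyset\bigr).
\]
This bounds the probability of avoiding $\widehat\Lambda_{s,t}$ until $T_t$ from any point of $D_s$. In particular $W_t\le W_sM_{s,t}$.

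\begin{lemma}[Decoupling]\label{lem:dec}
For every initial state, $\Eb^x[M_{s,t}^\lambda\mid\Gc_s]\le Cp(t-s-2)$.
\end{lemma}
\begin{proof}
Given $\Gc_s$, the final pieces after their first visits to $S_{s+1}$ are Brownian motions conditioned to reach $S_t$ before $D_s$. Each conditioning has probability at least $1-e^{-1}$. So the joint law of their parts from $S_{s+2}$ on is at most $C$ times that of independent Brownian motions started from $\sigma_{s+2}$.

The loops avoiding $D_s$ are independent of $\Gc_s$. Complete them with a fresh copy of the loops meeting $D_s$. By \eqref{eq:mass}, with probability at least $c$ all the fresh loops lie in $D_{s+2}$, and then every loop of $\Lc_{s+2,t}$ avoids $D_s$. Thus the conditional expectation is at most $C\,\Eb[Z_{s+2,t}^\lambda]=Cp(t-s-2)$, computed from the standard state.
\end{proof}

It follows that $p(r+s+2)\le Cp(r)p(s)$. For a crude lower bound, keep $B^1,\dots,B^k$ in a narrow cone and $B$ in the opposite cone, all outside $D_{-1}$. For each integer $0\le j\le r+1$, require the clusters meeting $D_j\setminus D_{j-1}$ to have diameter at most $e^j/100$. Lemma~\ref{lem:small} and the FKG inequality give $p(r)\ge c^{r+1}$. By Fekete's lemma,
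\begin{equation}\label{eq:lower}
0\le\xi\le C,\qquad p(r)\ge ce^{-\xi r}.
\end{equation}

\subsection{Truncations and a H\"older norm}
Fix an obstacle and $s\le0$. Let $L^s$ consist of the loops in those clusters of $L$ that are not contained in $D_s$. Let $R_s$ be the closure of the union of these loops and $\Rb^3\setminus D_s$. Write $\pi_s\rho$ for the image of a measure $\rho$ under $(w,Q)\mapsto(w,Q\cap R_s)$, and set
\[
\pi_sx=(\mathbf z,P\cap R_s,L^s,\pi_s\nu),\qquad \|\rho\|_*=\sup_{m\ge0}e^{-m/2}\|\pi_{-m}\rho\|.
\]
Both $R_s$ and $\|\pi_s\rho\|$ decrease in $s$. For objects at time $t$ that have not been dilated, such as $\rho K_t$, we use $\pi_s$ for all $s\le t$, with $R_s$ built from $L\cup\Lc_{0,t}$.

For a bounded complex Borel function $f$ on states, let $[f]_1$ and $[f]_2$ be the least constants such that
\[
|f(x)-f(\pi_{-m}x)|\le[f]_1e^{-\beta m},\qquad |f(x)-f(x')|\le[f]_2\|\nu-\nu'\|_*^\beta
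\]
for all $m\ge0$ and all states $x,x'$ with the same obstacle. Let $\mathcal X$ be the Banach space with norm $\|f\|=\|f\|_\infty+[f]_1+[f]_2$.

Suppose that $\pi_{-m}x$ and $\pi_{-m}x'$ have the same obstacle, that $0\le u,u'\le M$, and that $\|u\pi_{-m}\nu-u'\pi_{-m}\nu'\|\le\eps M$. Then $|u-u'|\le\eps M$ and $\|\pi_{-m}\nu-\pi_{-m}\nu'\|\le2\eps M/\max\{u,u'\}$. With \eqref{eq:elem}, this gives
\begin{equation}\label{eq:compare}
|u^\lambda f(x)-u'^\lambda f(x')|\le CM^\lambda\Bigl([f]_1e^{-\beta m}+(\|f\|_\infty+[f]_2)\eps^\beta\Bigr).
\end{equation}

\section{Sharp estimate}

Theorem~\ref{thm:sharp} follows from \eqref{eq:pT}, \eqref{eq:lower} and the next proposition, with $A_\alpha(k,\lambda)=\Eb[\Pi1(x_*)]$.

\begin{proposition}[Spectral gap]\label{prop:gap}
There is a rank-one projection $\Pi$ on $\mathcal X$ such that $\|\Pi\|\le C$ and $\|\Tc_t-\Pi\|\le Ce^{-ct}$ for $t\ge2$.
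\end{proposition}

We reduce the proposition to two lemmas. For signed measures, write $\rho\wedge\rho'=\rho(1)\rho'-\rho'(1)\rho$.

\begin{lemma}[Loss of memory]\label{lem:memory}
We have $p(r)\le Ce^{-\xi r}$. Moreover, let $t\ge2$, let $x,x'$ be states, and let $\nu,\tilde\nu$ be probability measures on pairs admissible for the obstacle of $x$. Then, for $f,g\in\mathcal X$,
\begin{align}
|\Tc_tf(x)\Tc_tg(x')-\Tc_tg(x)\Tc_tf(x')|&\le\eps_t\|f\|\|g\|,\label{eq:det}\\
e^{\xi t}\,\Eb^x\bigl[\|\pi_{t/2}(\nu K_t\wedge\tilde\nu K_t)\|^{\lambda/2}\bigr]&\le\eps_t.\label{eq:wedge}
\end{align}
\end{lemma}

\begin{lemma}[H\"older estimates]\label{lem:holder}
For $t\ge2$ we have $\|\Tc_tf\|_\infty\le C\|f\|_\infty$ and
\[
[\Tc_tf]_1\le Ce^{-\beta t}[f]_1+C(\|f\|_\infty+[f]_2),\qquad [\Tc_tf]_2\le\eps_t[f]_2+C\|f\|_\infty.
\]
\end{lemma}

\subsection{Transparent layers}
Run two independent copies of the system, the second marked by primes. In this subsection and the next, $\Fc_s$ and $\Gc_s$ refer to both copies. Let $\ell\ge5$, $0<\delta<1/100$ and $a\ge4$. Put
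\[
b=a+3\ell,\qquad \Ac=\{y:e^{a-1}\le|y|\le e^b\},
\]
and let $t\ge b+\ell$. We define an event $G$, the \emph{transparent layer at $a$}, by conditions on the paths and on the loops.

\emph{Paths.} For $z\in S_a$ and $z'\in S_b$, let $\chi(z,z')$ be the curve $u\mapsto e^{a+3\ell u}v(u)$, $u\in[0,1]$. Here $v$ is a shortest constant-speed geodesic on $S_0$ from $z/|z|$ to $z'/|z'|$. Consider the event that $B^i[T^i_a,T^i_b]$ stays within $\delta e^a$ of $\chi^i=\chi(B^i(T^i_a),B^i(T^i_b))$. Given $B^i(T^i_a)=z$, the law of $B^i(T^i_b)$ restricted to this event has a density $h(z,z')$ with respect to $\sigma_b$. Harnack's inequality along the tube and Hopf's lemma at $z'$ give $h\ge\theta_1(\ell,\delta)>0$.

Following Nummelin \cite{Num}, retain this event with probability $\theta_1/h$, using an auxiliary uniform variable that we add to $\Fc_s$ and $\Gc_s$ for $s\ge b$. The retained event has probability $\theta_1$ given $\Fc_a$. On it, $B^i(T^i_b)$ is uniform and independent of $\Fc_a$. We require the retained event for all $2k$ paths.

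\emph{Loops.} Form four soups by combining one of $\Lc_b,\Lc'_b$ with one of $\Lc_{b,b+\ell},\Lc'_{b,b+\ell}$. We require that, in each of them, all clusters meeting $\Ac$ have diameter at most $\delta e^a$. This event is decreasing. It depends only on loops that come within $\delta e^a$ of $\Ac$, and it is invariant under exchanging $\Lc\setminus\Lc_b$ with $\Lc'\setminus\Lc'_b$.

Thus $G$ belongs to $\Fc_{b+\ell}$ and to $\Gc_{b+2}$, and is independent of $\Fc_{a-3}$. Its probability $\theta$ does not depend on $a$. By Lemma~\ref{lem:small} and the FKG inequality, $\theta\ge c(\ell,\delta)>0$ uniformly in $\alpha\le\alpha_*$.

We next describe the two factors into which the weight splits on $G$. The past factor is the $\Fc_a$-measurable variable
\[
V=\int\Pq^w\bigl((Q\cup B[0,T_{a+\ell}])\cap\Lambda_a=\emptyset\bigr)\,\nu(dw,dQ).
\]
For the future factor, let $\rho^+$ be the law of $(B(T_t),B[0,T_t])$ under $\Pq^{\sigma_{a+2\ell}}$, restricted to paths that avoid $\Lambda_{b,t}$. Let $U=\rho^+(1)$. Let $x^+$ be the state formed from $\Gamma_{b,t}$ with its endpoints on $S_t$, the loops $\Lc_{b,t}$ and the measure $\rho^+/U$, dilated by $e^{-t}$. Put $M_+=M_{b+2,t}$. Both $W_t$ and $VU$ are at most $W_{a-3}M_+$.

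\begin{lemma}[Factorization]\label{lem:factor}
There is a random variable $\Ec\in[0,1]$, not depending on $\nu$, such that on $G$
\begin{align}
\|\pi_{b+1}(\nu K_t)-V\pi_{b+1}\rho^+\|&\le C\Ec\,W_{a-3}M_+,\label{eq:f1}\\
|W_t^\lambda f(x_t)-(VU)^\lambda f(x^+)|&\le C\|f\|\,\Ec^\beta(W_{a-3}M_+)^\lambda.\label{eq:f2}
\end{align}
Given $\eps>0$, if $\ell$ is large enough and then $\delta$ is small enough, we have, for all $a,t$ and all initial states,
\begin{equation}\label{eq:f3}
\Eb\bigl[\one_G(\Ec+\Ec')^\beta(M_+M'_+)^\lambda\bigm|\Fc_{a-3}\bigr]\le\eps\,\theta\,p(t-b-4)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the event that $\Gamma_{b,t}$ meets $D_{a+2\ell+1}$, or that a loop of $\Lc\setminus\Lc_{b+\ell}$ meets $D_{b+1}$. Put
\[
F=\Bigl(\Gamma_{a-2,a}\cup\bigcup_i\chi^i\cup\Gamma_{b,t}\Bigr)\cap D_{b+2},\qquad
\mathcal N=\{y\in D_{b+1}:\dist(y,F)\le2\delta e^a\}.
\]
Let $\tau$ be the hitting time of $\mathcal N$ by $B$, and $\tau'$ the first visit to $S_{b+2}$ after $\tau$. Define
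\[
Y=\Pq^{\sigma_{a-2}}\bigl(\tau<\infty,\ B[0,\tau']\cap F=\emptyset\bigr),\qquad \Ec=\min\{1,\one_E+e^{-\ell}+Y\}.
\]
The bounds \eqref{eq:f1} and \eqref{eq:f2} are trivial on $E$, so we work on $G\setminus E$.

There are three kinds of clusters of $L\cup\Lc_{0,t}$. Those meeting $\Ac$ have diameter at most $\delta e^a$. Those in the interior of $D_{a-1}$ are clusters of $L\cup\Lc_{0,a}$ and miss $\Gamma_{a,t}$. Those outside $D_b$ are clusters of $\Lc_{b,t}$ and miss $P\cup\Gamma_{0,b}$. Hence
\begin{equation}\label{eq:sandwich}
\Lambda_a\cup\Lambda_{b,t}\subseteq\Lambda_t\subseteq\Lambda_a\cup\Lambda_{b,t}\cup(\mathcal N\setminus D_{a-2}).
\end{equation}
A cluster of $\Lc_{b,t}$ that meets $D_b$ also meets $S_b$, so it is small. Therefore $\Lambda_{b,t}$ misses $D_{a+2\ell}$. Every cluster not contained in $D_{b+1}$ is of the third kind. Therefore $R_{b+1}$ misses the interior of $D_b$, and the states $\pi_{b+1-t}x_t$ and $\pi_{b+1-t}x^+$ have the same obstacle.

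In the definition of $\nu K_t$, relax the avoidance of $\Lambda_t$ to the two conditions
\[
(Q\cup B[0,T_{a+\ell}])\cap\Lambda_a=\emptyset,\qquad B[T_{a+2\ell},T_t]\cap\Lambda_{b,t}=\emptyset.
\]
We bound the added mass by the strong Markov property. Added paths that return to $D_a$ between $T_{a+\ell}$ and $T_t$ have mass at most $W_{a-3}e^{-\ell}M_+$. Any other added path avoids $\Lambda_a\cup\Lambda_{b,t}$. It therefore avoids $F$ almost surely, because the curves $\chi^i$ are polar. By \eqref{eq:sandwich}, it hits $\mathcal N$ between $T_{a-2}$ and $T_t$. Such paths have mass at most $C_0W_{a-3}YM_+$.

Next replace the conditional law of $B(T_{a+2\ell})$ given $B[0,T_{a+\ell}]$ by $\sigma_{a+2\ell}$. This costs at most $Ce^{-\ell}W_{a-3}M_+$ in total variation. The image of the resulting measure under $\pi_{b+1}$ is $V\pi_{b+1}\rho^+$, which proves \eqref{eq:f1}. Then \eqref{eq:f2} follows from \eqref{eq:compare} with $m=t-b-1\ge\ell-1$.

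The variable $\Ec$ is $\Gc_{b+2}$-measurable. By Lemma~\ref{lem:dec}, to prove \eqref{eq:f3} it suffices to make $\Eb[\Ec\mid\Fc_{a-3},G]$ uniformly small. The conditional probability of $E$ is at most $Ce^{-\ell}$.

For a fixed compact $F$, the events defining $Y$ decrease as $\delta\downarrow0$. If $\tau<\infty$ for every $\delta$, then by transience $\tau$ increases to a finite time at which $B$ is in $F\cap D_{b+1}$. By continuity, this time precedes $\tau'$ for small $\delta$. So $Y\downarrow0$.

Finally, the conditional law of $e^{-a}F$ is at most $C$ times a law depending only on $k$ and $\ell$. This is the law obtained by starting the inner pieces from $\sigma_{a-2}$, starting the outer pieces independently from $\sigma_b$, and taking $t=\infty$. The last change costs only a constant, since with conditional probability at least $c$ no $B^i$ returns to $D_{b+2}$ after $T^i_t$. Dominated convergence completes the proof.
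\end{proof}

In the next lemma both copies start from standard states, and $\omega_s=(Z_sZ'_s)^\lambda$. It is essential that $\kappa$ does not depend on $\ell$ or $\delta$.

\begin{lemma}[Gluing]\label{lem:glue}
For every $\gamma>0$ there is $\kappa>0$ with the following property. If $\ell$ is large enough and then $\delta$ is small enough, then for all $a\ge4$, $s\ge\ell$ and $H\in\Fc_{a-3}$,
\[
\Eb[\omega_{b+s};H\cap G]\ge\kappa\theta\Bigl(\Eb[\omega_a;H]\,p(s)^2-\gamma\,p(a-3)^2p(s-4)^2\Bigr).
\]
All choices are uniform in $\alpha$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $t=b+s$, and let $h>0$ be small. Call $w\in S_a$ \emph{free} if $\dist(w,\Gamma_{0,a})>2he^a$. Call $w\in S_b$ \emph{free} if the segment $[0,w]$ is at distance more than $2he^b$ from $\Gamma_{b,t}$. These notions do not involve the loops. Let $\widetilde V$ be the contribution to $Z_a$ of paths ending at a free point. Let $\widetilde U$ be the contribution to $Z_{b,t}$ of paths starting at a free point. Then
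\[
0\le Z_a-\widetilde V\le C_0Z_{a-3}\,\sigma_a(\text{not free}),\qquad 0\le Z_{b,t}-\widetilde U\le M_+\,\sigma_b(\text{not free}).
\]
We have $\Eb[\sigma_a(\text{not free})\mid\Fc_{a-3}]\le Ch$. The variable $\sigma_b(\text{not free})$ is $\Gc_{b+2}$-measurable. Its mean tends to $0$ with $h$, uniformly in $b$ and $t$, because segments are polar. By \eqref{eq:elem} and Lemma~\ref{lem:dec}, we can fix $h=h(\gamma)$ so that
\begin{equation}\label{eq:free}
\Eb[(\widetilde V\widetilde V')^\lambda;H]\ \Eb[\widetilde U^\lambda]^2\ge\Eb[\omega_a;H]\,p(s)^2-\tfrac\gamma2\,p(a-3)^2p(s-4)^2.
\end{equation}

Take $\delta\le h$ and $e^{-\ell}\le h/2$. Let $G^\circ$ be the part of $G$ on which no loop of either copy meets both $D_{b+1}$ and the complement of $D_{b+\ell}$. For large $\ell$, $\Pb(G^\circ)\ge\theta/2$. We claim that on $G^\circ$,
\[
V\ge c(h)\widetilde V,\qquad U\ge c(h)\widetilde U.
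\]
Indeed, if $w\in S_a$ is free, then $\Lambda_a\subseteq D_a$ misses the ball of radius $he^a$ about $w$. So from $w$, the motion $B$ avoids $\Lambda_a$ forever with probability at least $c(h)$. If $w\in S_b$ is free, then $\Lambda_{b,t}\cap D_b$ misses the $he^b$-neighborhood of $[0,w]$. The sphere $S_{a+2\ell}$ lies within $he^b/2$ of the origin. So the hitting distribution of $S_b$ from $S_{a+2\ell}$, with killing on $\Lambda_{b,t}$, has density at least $c(h)$ near $w$. This proves the claim.

Given $\Fc_{a-3}$, all $2k$ paths and the auxiliary variables, the quantities $\widetilde V,\widetilde V',\widetilde U,\widetilde U'$ and $\one_{G^\circ}$ are decreasing in the two soups. Apply the FKG inequality, and then integrate over the paths, using the fact that the retained paths restart from $\sigma_b$. This gives
\[
\Eb[(VUV'U')^\lambda;H\cap G]\ge\kappa\theta\,\Eb[(\widetilde V\widetilde V')^\lambda;H]\ \Eb[\widetilde U^\lambda]^2
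\]
with $\kappa=\kappa(h)$. Conclude by \eqref{eq:free}, \eqref{eq:f2} for $f=1$, and \eqref{eq:f3} with $\eps$ a small multiple of $\kappa\gamma$.
\end{proof}

\subsection{Loss of memory}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
\emph{The upper bound.} We may assume $\xi>0$. For $0\le\zeta<\xi$, the quantity $\Sigma=\sup_re^{\zeta r}p(r)$ is finite. Pick $r$ with $e^{\zeta r}p(r)\ge\Sigma/2$. If $r\ge4$, then \eqref{eq:lower} gives $p(r-4)\le C_1p(r)$, with $C_1$ independent of $\zeta$. Fix $\kappa,\ell,\delta$ from Lemma~\ref{lem:glue} for $\gamma=C_1^{-4}/2$. If $r<\ell$, then $\Sigma\le C$. Otherwise that lemma with $a=s=r$ gives $p(2r+3\ell)\ge cp(r)^2$. Hence $\Sigma\ge c\Sigma^2$, and again $\Sigma\le C$. Letting $\zeta\uparrow\xi$ and recalling \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:utc}
ce^{-\xi r}\le p(r)\le Ce^{-\xi r}.
\end{equation}

\emph{A transparent layer occurs.} Fix $\eta\in(0,1)$. Apply Lemma~\ref{lem:glue} with $\gamma$ a small constant times $\eta$, and let $\kappa$ be the resulting constant. Then choose $\ell,\delta$ so that, in addition, \eqref{eq:f3} holds with $\eps=\kappa\eta^2$. Start two standard copies. Let $G_j$ be the transparent layer at $a_j=5\ell j$, and put
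\[
H_j=\bigcap_{1\le i<j}G_i^c\in\Fc_{a_j-3},\qquad u_j=e^{2\xi a_j}\Eb[\omega_{a_j};H_j],\qquad\vartheta=\theta e^{6\xi\ell}.
\]
If $u_j\ge\eta$ and $t\ge a_j+4\ell$, then Lemma~\ref{lem:glue} and \eqref{eq:utc} give
\[
e^{2\xi t}\Eb[\omega_t;H_j\cap G_j]\ge c\kappa\eta\vartheta.
\]
The events $H_j\cap G_j$ are disjoint, and $e^{2\xi t}\Eb[\omega_t]\le C$ for all $t$. So there is a first index $n+1$ with $u_{n+1}<\eta$, and
\begin{equation}\label{eq:count}
n\vartheta\le C/(\kappa\eta).
\end{equation}
Since $\vartheta\ge\theta\ge c(\ell,\delta)$, the index $n$ is bounded in terms of $\eta$, uniformly in $\alpha$ and $\lambda$. From now on let $t\ge2a_{n+2}$. Lemma~\ref{lem:dec} gives $e^{2\xi t}\Eb[\omega_{t-1};H_{n+1}]\le C\eta$.

Now start the two copies from arbitrary states. Move each layer from $a_j$ to $a_j+1$, keeping the names $G_j$ and $H_j$. By scaling and the comparison of laws stated with \eqref{eq:dom},
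\begin{equation}\label{eq:nolayer}
e^{2\xi t}\Eb\bigl[(Z_{1,t}Z'_{1,t})^\lambda;H_{n+1}\bigr]\le C\eta.
\end{equation}
In the next display, $a$, $\Ec$ and $M_+$ refer to the $j$th layer. By \eqref{eq:f3}, \eqref{eq:utc} and \eqref{eq:count},
\begin{equation}\label{eq:errors}
e^{2\xi t}\sum_{j=1}^n\Eb\bigl[\one_{G_j}(\Ec+\Ec')^\beta(Z_{1,a-3}M_+Z'_{1,a-3}M'_+)^\lambda\bigr]\le Cn\vartheta\eps\le C\eta.
\end{equation}

\emph{Exchanging the futures.} We have
\[
\Tc_tf(x)\Tc_tg(x')=e^{2\xi t}\Eb[W_t^\lambda f(x_t)\,W_t'^\lambda g(x'_t)].
\]
Discard $H_{n+1}$, and apply \eqref{eq:f2} to both copies on each $H_j\cap G_j$. By \eqref{eq:dom}, \eqref{eq:nolayer} and \eqref{eq:errors}, the product is within $C\eta\|f\|\|g\|$ of
\[
e^{2\xi t}\sum_{j=1}^n\Eb\bigl[\one_{H_j\cap G_j}(VV')^\lambda\,U^\lambda f(x^+)\,U'^\lambda g(x'^+)\bigr].
\]
Consider the $j$th term. The event $H_j$ and the variables $V,V'$ are $\Fc_a$-measurable. The pair $(U,x^+)$ is a function of the paths after the times $T^i_b$ and of $\Lc\setminus\Lc_b$. By the construction of $G_j$, these data for the two copies are exchangeable given $\Fc_a$ and $G_j$. So each term is symmetric in $f$ and $g$. As $\eta$ was arbitrary, \eqref{eq:det} follows.

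For \eqref{eq:wedge}, put $X=\|\pi_{t/2}(\nu K_t\wedge\tilde\nu K_t)\|$. We always have $X\le CZ_{1,t}^2$. On $G_j$, the bound \eqref{eq:f1} holds for $\nu$ and $\tilde\nu$ with the same $\rho^+$. Since $\rho^+\wedge\rho^+=0$ and $t/2\ge b+1$, we get $X\le C\Ec(Z_{1,a-3}M_+)^2$ there. Take the second copy to be standard. As $\lambda/2\ge\beta$, the bounds \eqref{eq:nolayer} and \eqref{eq:errors} yield
\[
\Eb^x[X^{\lambda/2}]\,p(t)=\Eb[X^{\lambda/2}W_t'^\lambda]\le C\eta e^{-2\xi t}.
\]
Together with \eqref{eq:utc}, this proves \eqref{eq:wedge}.
\end{proof}

\subsection{H\"older estimates}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Put $M=M_{0,t}$, so that $W_t\le M$. Let $e^{-J}$ be the distance from the origin to $\Gamma_{0,t}$ and the loops of $\Lc_{0,t}$. Then $J\ge0$ is $\Gc_0$-measurable, and $\Pb^x(J\ge m)\le Ce^{-m}$ by \eqref{eq:mass}. Lemma~\ref{lem:dec} and \eqref{eq:utc} give
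\begin{equation}\label{eq:J}
\Eb^x[e^{J/2}M^\lambda]\le Ce^{-\xi t}.
\end{equation}
The bound on $\|\Tc_tf\|_\infty$ follows.

\emph{Locality.} Run the evolutions from $x$ and from $\pi_{-m}x$ with the same paths and loops, and suppose that $m>J$. The new paths and loops do not touch the clusters of $L$ contained in $D_{-m}$. Hence $R_{-m}$ is unchanged at time $t$, and the two obstacles at time $t$ agree after applying $\pi_{-m}$. An admissible $Q$ already avoids $P$ and the clusters of $L$ attached to $P$. Thus, provided $B[0,T_t]$ misses $D_{-m}$, the set $Q\cup B[0,T_t]$ survives in the first evolution exactly when $(Q\cap R_{-m})\cup B[0,T_t]$ survives in the second.

\emph{The first seminorm.} On $\{J<m\}$, locality shows that the images under $\pi_{-m}$ of the two unnormalized measures at time $t$ differ by at most $2e^{-m}M$. After dilation the truncation is at $-(m+t)$. So \eqref{eq:compare} gives
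\[
|\Tc_tf(x)-\Tc_tf(\pi_{-m}x)|\le Ce^{\xi t}\Eb^x\Bigl[M^\lambda\Bigl(\|f\|_\infty\one_{J\ge m}+[f]_1e^{-\beta(m+t)}+(\|f\|_\infty+[f]_2)e^{-\beta m}\Bigr)\Bigr].
\]
Now apply \eqref{eq:J}.

\emph{The second seminorm.} Let $\rho$ be a signed measure on admissible pairs, and let $m\ge0$. Split the paths of $B$ according to the least integer $j\ge0$ such that $B[0,T_t]$ misses $D_{-(m+J+1+j)}$. From any starting pair, the surviving paths with a given $j$ have mass at most $e^{1-j}M$. By locality, their contribution to $\pi_{-m}(\rho K_t)$ depends on $\rho$ only through $\pi_{-(m+J+1+j)}\rho$. Therefore
\begin{equation}\label{eq:prop}
\|\pi_{-m}(\rho K_t)\|\le M\sum_{j\ge0}e^{1-j}\|\pi_{-(m+J+1+j)}\rho\|\le CMe^{(m+J)/2}\|\rho\|_*.
\end{equation}

Let $x,x'$ have the same obstacle, and run them with the same paths and loops. Put $\rho=\nu-\nu'$, $\eta=\|\rho\|_*$ and $\Xi=\nu K_t\wedge\rho K_t$. By \eqref{eq:prop}, $|W_t-W'_t|\le CMe^{J/2}\eta$. Also $\nu K_t/W_t-\nu'K_t/W'_t=\Xi/(W_tW'_t)$, and $\min\{W_t,W'_t\}^\lambda\le M^{\lambda-2\beta}(W_tW'_t)^\beta$. Hence
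\begin{equation}\label{eq:second}
|W_t^\lambda f(x_t)-W_t'^\lambda f(x'_t)|\le C\|f\|_\infty M^\lambda e^{\beta J/2}\eta^\beta+[f]_2M^{\lambda-2\beta}\Theta^\beta,
\end{equation}
where $\Theta=\sup_{s\le t}e^{-(t-s)/2}\|\pi_s\Xi\|$.

By \eqref{eq:prop}, the range $s\le t/2$ contributes at most $C\eta M^2e^{J/2-t/4}$ to $\Theta$. The remaining range contributes at most $\|\pi_{t/2}\Xi\|$. To bound this, fix $n\ge0$ and write $\rho=\pi_{-n}\rho+\tilde\rho$.

The measure $\pi_{-n}\rho$ has total mass zero. So it equals $h(\nu_+-\nu_-)$, where $0\le h\le\eta e^{n/2}$ and $\nu_\pm$ are probability measures on admissible pairs. For the remainder, $\pi_{-i}\tilde\rho=0$ when $i\le n$, and so $\|\pi_{-i}\tilde\rho\|\le2\eta e^{3i/4-n/4}$ for all $i\ge0$. The first inequality in \eqref{eq:prop} then gives $\|\pi_0(\tilde\rho K_t)\|\le C\eta Me^{J-n/4}$. Altogether,
\[
\Theta\le C\eta M^2e^J(e^{-t/4}+e^{-n/4})+\eta e^{n/2}\sum_\pm\|\pi_{t/2}(\nu K_t\wedge\nu_\pm K_t)\|.
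\]
By \eqref{eq:J}, \eqref{eq:wedge} and H\"older's inequality,
\[
e^{\xi t}\Eb^x[M^{\lambda-2\beta}\Theta^\beta]\le C\eta^\beta\bigl(e^{-\beta t/4}+e^{-\beta n/4}+e^{\beta n/2}\eps_t^{2\beta/\lambda}\bigr).
\]
Let $n$ tend to infinity slowly with $t$, and take expectations in \eqref{eq:second}.
\end{proof}

\subsection{Proof of the spectral gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Lemma~\ref{lem:holder} gives $\|\Tc_t\|\le C$ for $t\ge2$. Applying it twice gives
\[
\|\Tc_{2t}f\|\le\eps_t\|f\|+C\|f\|_\infty.
\]
Put $\varphi_t(f)=\Eb[\Tc_tf(x_*)]/\Eb[\Tc_t1(x_*)]$, so that $|\varphi_t(f)|\le\|f\|_\infty$. In \eqref{eq:det}, take $g=1$ and average over $x'=x_*$. By \eqref{eq:utc}, we get $\|\Tc_tf-\varphi_t(f)\Tc_t1\|_\infty\le\eps_t\|f\|$. Applying $\Tc_{2t}$ gives
\[
\|\Tc_{3t}f-\varphi_t(f)\Tc_{3t}1\|\le\eps_t\|f\|.
\]
So for large $N$, the operator $\Tc_N$ is as close as we wish to a rank-one operator $\mathcal R$ with $\|\mathcal R\|\le C$, uniformly in $\alpha$ and $\lambda$.

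Let $\tau$ be the trace of $\mathcal R$. The resolvent
\[
(z-\mathcal R)^{-1}=\frac1z+\frac{\mathcal R}{z(z-\tau)}
\]
is bounded by a constant when $\dist(z,\{0,\tau\})\ge1/8$. Fix $N$ so large that, by a Neumann series, the same holds for every operator on the segment from $\mathcal R$ to $\Tc_N$.

The powers of $\Tc_N$ are bounded above and, by \eqref{eq:pT} and \eqref{eq:utc}, below. So its spectral radius is $1$, and $|\tau|\ge7/8$. The rank of the Riesz projection around $\tau$ is constant along the segment, hence equal to one. Integrating over $|z|=1/8$, we obtain
\[
\|\Tc_{nN}-z_0^n\Pi\|\le C8^{-n}\qquad(n\ge1),
\]
where $\Pi$ is a rank-one projection, $\|\Pi\|\le C$ and $|z_0|=1$.

For $s\ge2$, the operator $\Tc_s$ commutes with $\Pi$. Thus $\Tc_s\Pi=\psi(s)\Pi$, where $\psi$ is multiplicative and $\psi(N)=z_0$. By \eqref{eq:pT} and \eqref{eq:utc},
\[
\psi(s)=\lim_{n\to\infty}\frac{e^{\xi s}p(nN+s)}{p(nN)}\in[c,C].
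\]
Since $\psi(js)=\psi(s)^j$ for all $j$, we conclude that $\psi\equiv1$. Writing $t=nN+s$ with $s\in[2,N+2)$ finishes the proof.
\end{proof}

\section{Regularity of the generalized intersection exponent}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(i)]
Choose $\lambda_0<\lambda<\lambda_1$, and let $N$ be as above. For complex $z$ near $\lambda$, define $\mathcal S_zf(x)=\Eb^x[W_N^zf(x_N)]$. Inequality \eqref{eq:elem} remains true with $z$ on the left and $\operatorname{Re}z$ on the right. So the proof of Lemma~\ref{lem:holder} bounds $\|\mathcal S_z\|$ uniformly near $\lambda$.

For each $f$ and $x$, the map $z\mapsto\mathcal S_zf(x)$ is holomorphic. The norm of $\mathcal X$ is a sum of suprema of moduli of linear combinations of point values. Cauchy's formula therefore bounds the Taylor coefficients in operator norm, and $z\mapsto\mathcal S_z$ is a holomorphic family of bounded operators.

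For real $z$, Proposition~\ref{prop:gap} shows that $e^{-N\xi_\alpha(k,z)}$ is a simple eigenvalue of $\mathcal S_z$, and that the rest of the spectrum lies in a strictly smaller disc. Such an eigenvalue and its projection depend analytically on $z$ \cite[Chapter~VII, \S1]{Kato}. Hence so do $\xi_\alpha(k,z)$ and $A_\alpha(k,z)=\Eb[\Pi1(x_*)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(ii)]
Couple the soups increasingly in the intensity. Connections use finitely many loops, so $Z_r$ at intensity $\alpha'$ decreases almost surely to $Z_r$ at intensity $\alpha$ as $\alpha'\uparrow\alpha$. Thus $p(r)$ is left-continuous in $\alpha$. By \eqref{eq:utc}, $-r^{-1}\log p(r)\to\xi$ uniformly in $\alpha\le\alpha_*$, so $\xi$ is left-continuous too.

For $\eps>0$, let $\mathcal O$ be the set of loops $\wp$ in the open annulus between $S_0$ and $S_1$ such that $\Pq^{\sigma_0}(B[0,T_1]\cap\wp=\emptyset)\le\eps$. We claim that $\mu(\mathcal O)>0$.

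Let $X$ be Brownian motion conditioned to stay in this annulus forever, from any starting point. This diffusion is recurrent and hits every non-polar compact subset of the annulus. Almost surely $B[0,T_1]$ contains such a subset. By Fubini's theorem, for large $m$ we have $\Pq^{\sigma_0}(B[0,T_1]\cap X[0,m]=\emptyset)\le\eps$ with positive probability. The law of $X[0,m]$ is absolutely continuous with respect to that of the initial part of any longer Brownian bridge. The rest of the bridge stays in the annulus with positive conditional probability. Integrating over roots and durations proves the claim.

Write $\Lc^{\alpha'}$ as the union of $\Lc^\alpha$ and an independent soup of intensity $\alpha'-\alpha$. Call $j\in\{5,10,\dots\}\cap[0,r-2]$ \emph{marked} if the second soup contains a loop $\wp_j\in e^j\mathcal O$. Condition on the second soup, and let $j_1<\dots<j_n$ be the marked indices. If $B^1$ hits $\wp_j$, then $B$ must avoid $\wp_j$. So $Z_r$ at intensity $\alpha'$ is at most
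\[
C_0^{2n}\,Z_{0,j_1-1}Z_{j_1+2,j_2-1}\cdots Z_{j_n+2,r}\prod_{i=1}^n\Bigl(\eps+\one\bigl\{B^1[T^1_{j_i},T^1_{j_i+1}]\cap\wp_{j_i}=\emptyset\bigr\}\Bigr),
\]
where the variables $Z_{s,t}$ are taken at intensity $\alpha$.

The factors use disjoint sets of loops, and path pieces separated by gaps of one unit. At each gap we may restart the $k$ paths from the uniform law, at the cost of a factor $C_0^k$. By \eqref{eq:utc}, the $\lambda$th moment of the product is at most $Ce^{-r\xi_\alpha(k,\lambda)}(C\eps^\beta)^n$. Fix $\eps$ with $C\eps^\beta\le1/2$. The indices are marked independently, each with probability at least $c(\alpha'-\alpha)$. Hence
\[
p(\alpha',k,r,\lambda)\le Ce^{-r\xi_\alpha(k,\lambda)}\,\Eb[2^{-n}]\le Ce^{-r\xi_\alpha(k,\lambda)-c(\alpha'-\alpha)r}.\qedhere
\]
\end{proof}

\section{Local cut points at intensity one half}

In this section $k=\lambda=1$ and $\alpha=1/2$. Consider the loop soup of intensity $1/2$ on the metric graph of $\Zb^3$. Its loops induce the random walk loop soup of intensity $1/2$ on $\Zb^3$ \cite{Lupu}. Write $\leftrightarrow$ for connection by metric-graph loops, and let $\mathcal C$ be the set of vertices connected to $0$. Let $g_F(x,y)$ be the expected number of visits to $y$ by simple random walk started at $x$ and killed on $F\subset\Zb^3$, and let $g=g_\emptyset$. We use three known facts.

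\begin{enumerate}
\item[(a)] (Lupu \cite{Lupu}; see Proposition~5.2 there.) All clusters are bounded. For $x,y\notin F$, the loops avoiding $F$ connect $x$ to $y$ with probability
\[
\frac2\pi\arcsin\frac{g_F(x,y)}{\sqrt{g_F(x,x)g_F(y,y)}}.
\]
In particular, this probability is at most $g_F(x,y)$.
\item[(b)] (Ding and Wirth \cite{DW}.) The set $\mathcal C$ reaches distance $N$ with probability at least $cN^{-1/2}$.
\item[(c)] (Sapozhnikov and Shiraishi \cite[Theorem~2.2]{SS}.) The rescaled random walk loop soup can be coupled with the BLS of the same intensity as follows. With probability tending to one as the mesh vanishes, the loops of macroscopic duration rooted in a given bounded region are matched, and matched loops are uniformly close.
\end{enumerate}

Let $q(N)$ be the probability of the following event, maximized over neighbors $v$ of $0$. Two independent walks from $0$ and $v$, stopped on leaving the ball of radius $N$, neither intersect nor are joined by a chain of random walk loops contained in that ball.

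\begin{lemma}\label{lem:transfer}
For every $s<\xi_{1/2}(1,1)$, we have $q(N)\le C(s)N^{-s}$ for all $N\ge1$.
\end{lemma}

\begin{lemma}\label{lem:equilibrium}
Let $e_{\mathcal C}(z)$ be $\one_{z\in\mathcal C}$ times the probability that an independent walk from $z$ never returns to $\mathcal C$. For $|z|\ge4$,
\[
\Eb[e_{\mathcal C}(z)]\le C|z|^{-1}q(|z|/2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cut}, assuming the lemmas]
Suppose that $\xi_{1/2}(1,1)>3/2$, and pick $s\in(3/2,2)$ below it. The two lemmas give $\Eb[e_{\mathcal C}(z)]\le C(1+|z|)^{-1-s}$.

Start an independent walk at a uniform vertex $y$ of the ball of radius $N$. Given $\mathcal C$ and $y$, it hits $\mathcal C$ with probability $\sum_zg(y,z)e_{\mathcal C}(z)$, by the last-exit decomposition. The average of $g(y,z)$ over $y$ is at most $C/(N+|z|)$. Hence
\begin{equation}\label{eq:hit}
\Pb(\text{the walk hits }\mathcal C)\le C\sum_{z\in\Zb^3}\frac{(1+|z|)^{-1-s}}{N+|z|}\le CN^{1-s}.
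\end{equation}

If $\mathcal C$ reaches distance $N$, it contains vertices $z_j$ with $\|z_j\|_\infty=j$ for all $j\le N/2$. Since $\sum_{i,j}g(z_i,z_j)\le CN\log N$, these vertices have capacity at least $cN/\log N$. So the walk hits them with probability at least $c/\log N$. By (b), the left side of \eqref{eq:hit} is at least $cN^{-1/2}/\log N$. This contradicts $s>3/2$.

Thus $\xi_{1/2}(1,1)\le3/2$. The dimension bound follows from \eqref{eq:dim} and Theorem~\ref{thm:regular}(ii) with $\alpha_*=1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equilibrium}]
Run a walk from $z$ until it leaves the ball of radius $|z|/2$ about $z$, and let $\gamma'$ be its part from time $1$ on. Then $\Eb[e_{\mathcal C}(z)]\le\Pb(z\leftrightarrow0,\ \gamma'\not\leftrightarrow0)$.

Fix $\gamma'$. Reveal the loops meeting it, then the loops meeting those, and so on. Let $F$ be the set of vertices connected to $\gamma'$. The unrevealed loops form a Poisson process restricted to loops that avoid $\gamma'$ and the revealed ones. They are thus dominated by a soup of loops avoiding $F$. On our event, $z,0\notin F$ and the unrevealed loops connect $z$ to $0$. So (a) gives
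\[
\Pb(z\leftrightarrow0,\ \gamma'\not\leftrightarrow0)\le\Eb[g_F(z,0)]=\sum_{\gamma:z\to0}6^{-|\gamma|}\,\Pb(\gamma\not\leftrightarrow\gamma'),
\]
where the sum is over lattice paths.

Split $\gamma$ at its first exit from the same ball, and keep the constraint only for the first part. The sum over the second part is at most $C/|z|$. The first part is a simple random walk independent of $\gamma'$. Connection by random walk loops implies connection on the metric graph, so the remaining factor is at most $q(|z|/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
\emph{Walks that come close intersect.} This step is a standard argument from \cite{LawRW}. Let $X,X'$ be independent walks, and let $0<u<v$ and $0<u'<v'$. We claim that, uniformly in the starting points,
\begin{equation}\label{eq:stable}
\lim_{\eta\downarrow0}\limsup_{R\to\infty}\Pb\Bigl(\dist\bigl(X[0,uR^2],X'[0,u'R^2]\bigr)\le\eta R,\ X[0,vR^2]\cap X'[0,v'R^2]=\emptyset\Bigr)=0.
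\end{equation}
Up to an arbitrarily small probability, $X'[0,u'R^2]$ stays in a fixed ball of radius $O(R)$. Cover this ball by $O(\eta^{-3})$ balls of radius $\eta R$. Fix one of them, with center $y$, and follow $X'$ from its first entrance into it. Consider the $n\asymp\log(1/\eta)$ radii $\varrho=8^i\eta R\le\sqrt\eta R$ with $i\ge1$. Call $\varrho$ \emph{good} if the piece of $X'$ between first reaching distance $\varrho$ and first reaching distance $2\varrho$ from $y$ has capacity at least $c_1\varrho$.

This piece lasts a time of order $\varrho^2$, and $\Eb\sum_{i,j\le m}g(X'_i,X'_j)\le Cm^{3/2}$. So for small $c_1$, each radius is good with conditional probability as close to $1$ as we wish. Choose $c_1$ so that fewer than half of the radii are good with probability $O(\eta^4)$. With probability $1-O(\eta)$, at least half are then good for every small ball that $X'$ enters.

Freeze such an $X'$, and stop $X$ when it first comes within $\eta R$ of $X'[0,u'R^2]$. It is then within $2\eta R$ of the center $y$ of a small ball entered by $X'[0,u'R^2]$. For each good $\varrho$, it hits the corresponding piece with conditional probability at least $c$ while going from distance $\varrho/2$ to distance $4\varrho$ from $y$. So it misses all the pieces with probability at most $(1-c)^{n/2}$. All the path segments used have diameter $O(\sqrt\eta R)$. By the invariance principle, they end before the times $vR^2$ and $v'R^2$, except with probability vanishing in the stated limit. This proves \eqref{eq:stable}.

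By the local limit theorem, a random walk bridge, restricted to a fixed proper fraction of its duration, has bounded density with respect to the walk. So \eqref{eq:stable} also applies when $X$ or $X'$ is such an initial part of a bridge.

\emph{Passing to the continuum.} Fix $r$. Start two independent walks at vertices of norm at most $R+1$, and stop them on leaving the ball of radius $e^{r+2}R$. Use only the loops contained in this ball and not contained in the ball of radius $R$. Let $q(R,r)$ be the largest probability, over the starting points, that the walks neither intersect nor are joined by such loops. We claim that
\begin{equation}\label{eq:limit}
\limsup_{R\to\infty}q(R,r)\le C_0^2\,p(r).
\end{equation}

Rescale by $1/R$, and pass to a subsequence along which the starting points converge in $D_0$. Couple the walks with Brownian motions, and couple the soups as in (c). With probability at least $1-C_0^2p(r)$, the parts of the Brownian motions between hitting $S_1$ and hitting $S_{r+1}$ intersect or are joined by a finite chain in $\Lc_{1,r+1}$. Consecutive members of the chain meet at interior times, because points are polar.

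For any $\eps>0$, only finitely many loops rooted in $D_{r+2}$ have duration at least $\eps$. Given their roots and durations, the corresponding lattice loops are independent bridges. Apply \eqref{eq:stable} to each pair among these bridges and the two walks, and then let $\eps\downarrow0$. This shows that the lattice counterparts also form a chain, except with probability $o(1)$. This proves \eqref{eq:limit}.

Finally, the strong Markov property and the independence of disjoint sets of loops give $q(e^{r+2}R)\le q(R)\,q(R,r)$. Since $s<\xi_{1/2}(1,1)$, we can choose $r$ with $2C_0^2p(r)\le e^{-s(r+2)}$. By \eqref{eq:limit}, $q(e^{r+2}R)\le e^{-s(r+2)}q(R)$ for all large $R$. Iterating, and using that $q$ is decreasing, proves the lemma.
\end{proof}

\end{document}
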